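\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\DeclareFontFamily{U}{rcjhbltx}{}
\DeclareFontShape{U}{rcjhbltx}{m}{n}{<->rcjhbltx}{}
\DeclareSymbolFont{hebrewletters}{U}{rcjhbltx}{m}{n}
\DeclareMathSymbol{\shin}{\mathord}{hebrewletters}{152}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\x}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\cc}{\mathfrak c}
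\newcommand{\zz}{\mathfrak z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\ee}[1]{\mathbf e\!\left(#1\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pv}{p.v.}

\begin{document}

\title[Shintani--Faddeev cocycles for $\SL_n$]{Shintani--Faddeev cocycles for $\SL_n$: leading terms of partial zeta functions as stable values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kopp's limit formula identifies a Stark class invariant of a real quadratic field with the square of a stable value of the Shintani--Faddeev cocycle, up to a root of unity. We extend this formula to every number field, every order of vanishing, and every nonpositive integer. For a field of degree $n$ with $m$ infinite places, the leading terms of partial zeta functions are stable values of analytic $(m-1)$-cocycles for congruence subgroups of $\SL_n(\Z)$. The cocycles do not depend on the field, and they have one variable for each place that contributes to the zero. For totally real fields we give explicit cocycles by integrals of Faddeev type, and we determine their stable values exactly, including the imaginary parts.
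\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Kronecker's second limit formula obtains the Stark class invariants of all imaginary quadratic fields by specializing one family of harmonic functions on the upper half plane. Kopp \cite{kopp} showed that a $1$-cocycle does the same for real quadratic fields. For $\x\in\Q^2\setminus\Z^2$, consider the $q$-Pochhammer symbol $\varpi_\x(\tau)=\prod_{j\ge0}(1-\ee{(j+x_2)\tau-x_1})$, where $\ee z=e^{2\pi iz}$. The \textit{Shintani--Faddeev modular cocycle} $\shin^\x_A(\tau)=\varpi_\x(A\cdot\tau)/\varpi_\x(\tau)$ continues across part of the real line, and \cite[Thm.~1.1]{kopp} states that
\begin{equation}\label{eq:kopp}
\exp\!\left(hZ'_{\mm\infty_2}(0,\mathfrak A)\right)=(\psi^{-2}\chi_\x^{-1})(A)\,\shin^\x_A(\beta)^2 .
\end{equation}
Here $\mathfrak A$ is a ray class of a real quadratic order, $(\x,\beta)$ is a pair attached to it, $A$ generates the stabilizer of the pair up to sign, $h\in\{1,2\}$, and $\psi^2,\chi_\x$ are characters of finite order. The number $\shin^\x_A(\beta)$ is called a \textit{stable value}. The cocycle in \eqref{eq:kopp} is independent of the field, and it is evaluated only at the place that splits in the class field.

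Kopp proposed \cite[Sec.~1.7]{kopp} that there should be such a formula for every number field, with a cocycle for $\SL_n$ whose degree is the unit rank. We prove one in Theorem~\ref{thm:general}. It applies to zeros of any order, at $s=0$ and at the negative integers. For totally real fields, Theorem~\ref{thm:real} gives an explicit complex-valued version. Its simplest case is \eqref{eq:kopp} with the square removed.

\subsection{The higher Shintani--Faddeev cocycles}

Fix $n\ge2$ and $\x\in\Q^n\setminus\Z^n$, and put
\[
\Lambda=\x+\Z^n,\qquad \Gamma=\{A\in\SL_n(\Z):A\Lambda=\Lambda\}.
\]
Let $Q$ be the set of rational linear forms with no zero on $\Lambda$. It is stable under $\Gamma$ and $\Q^\times$. It is also dense in the space of real linear forms: if $x_i\notin\Z$ and $M\x\in\Z^n$, then $Q$ contains every integral form congruent modulo $M$ to the $i$-th coordinate.

For linearly independent $\bl=(\ell_1,\dots,\ell_n)\in Q^n$ and a polynomial $P$, set
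\begin{equation}\label{eq:g}
g_P(\bl;y)=\sgn\det(\bl)\sum_{\substack{\lambda\in\Lambda\\ \ell_1(\lambda),\dots,\ell_n(\lambda)>0}}P(\lambda)e^{-y(\lambda)} .
\end{equation}
This continues to a meromorphic function of the complex linear form $y$. The \textit{edges} of $\bl$ are the primitive vectors $v_1,\dots,v_n\in\Z^n$ with $\ell_j(v_j)>0$ and $\ell_i(v_j)=0$ for $i\ne j$. If $\bl$ is linearly dependent, it has no edges and we set $g_P(\bl;y)=0$.

Let $1\le r\le n$. Let $D_{\bl}$ be the set of linearly independent $r$-tuples $\omega=(\omega_1,\dots,\omega_r)$ of real linear forms such that $\omega_1$ vanishes on no edge of $\bl$. The \textit{Shintani--Faddeev cocycle of rank $r$} is defined for $\omega\in D_{\bl}$ by
\begin{equation}\label{eq:Phi}
\Phi_P(\bl;\omega)=\int_{\R-i\varepsilon}\left(\pv\!\int_{\R^{r-1}}g_P(\bl;t_1\omega_1+\dots+t_r\omega_r)\,\frac{dt_2\cdots dt_r}{t_2\cdots t_r}\right)\frac{dt_1}{t_1},
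\end{equation}
where $\varepsilon>0$ is small and a principal value is taken in each of $t_2,\dots,t_r$. We show in Section~\ref{sec:modular} that $\Phi$ is a $\Gamma$-equivariant homogeneous $(n-1)$-cocycle, and that it continues holomorphically near every $\omega$ in general position. For $r=1$, the continuation of $\exp\Phi_1$ is a ratio of products of multiple $q$-Pochhammer symbols. For $n=2$ this ratio is $\shin^\x$.

\subsection{Partial zeta functions and their leading terms}\label{sec:zeta}

Let $F$ be a number field of degree $n$, identified with $\Q^n$ by any choice of basis. Every nontrivial coset of a lattice in $F$ is of the form $\Lambda$ for some basis and some $\x$, so nonmaximal orders and imprimitive classes are included. Let $\rho_1,\dots,\rho_m$ be embeddings representing the infinite places, in any order, and write $\Log\lambda=(\log|\rho_j(\lambda)|)_j\in\R^m$. Let $U$ be a torsion-free subgroup of finite index in the group of totally positive units preserving $\Lambda$. Then $U\cong\Z^{m-1}$, and multiplication embeds $U$ in $\Gamma$.

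Fix an integer $k\ge0$. For a set $I\subseteq\{1,\dots,m\}$ containing the indices of all complex places, define
\begin{equation}\label{eq:Z}
Z_I(s)=\sum_{\lambda\in\Lambda/U}\frac{\Nm(\lambda)^k}{|\Nm(\lambda)|^{s}}\prod_{j\notin I}\frac{\sgn\rho_j(\lambda)}2,
\qquad
Z_I^*=\lim_{s\to0}s^{-|I|}Z_I(s).
\end{equation}
The series converges for $\re(s)>k+1$. Its continuation and the existence of the limit are classical, and they also follow from our proofs. We write $\zeta_+(s)=\sum\Nm(\lambda)^{-s}$ for the sum over the totally positive $\lambda\in\Lambda/U$.

These functions account for all $L$-functions of finite-order Hecke characters. Let $\chi$ be a narrow ray class character modulo $\mm\ne\mathcal O_F$, and let $I$ be the set of places whose gamma factor for $\chi$ has a pole at $-k$. Up to a power of $2$, the function $L_\mm(s-k,\chi)$ is the sum over narrow ray classes $[\bb]$ of $\chi(\bb)\Nm(\bb)^{k-s}Z_I(s)$. Here $\Lambda=1+\mm\bb^{-1}$ for an integral representative $\bb$, and one divides by the index of $U$. Thus the $Z_I^*$ are the numbers that Stark's conjecture (for $k=0$) and its analogue in higher $K$-theory (for $k>0$) relate to regulators of rank $|I|$.

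\subsection{Main results: two limit formulas}\label{sec:main}

Let $\one=(1,\dots,1)\in\R^m$.

\begin{thm}\label{thm:real}
Let $F$ be totally real, let $1\le r\le n$, and let $k\ge0$. Choose any $\ell\in Q$ and a basis $u_1,\dots,u_{n-1}$ of $U$ such that
\begin{equation}\label{eq:orient}
\det(\rho_1,\dots,\rho_n)\det(\one,\Log u_1,\dots,\Log u_{n-1})>0 .
\end{equation}
Extend $\Phi$ linearly to the formal sum
\[
\zz_\ell=\sum_{\sigma\in S_{n-1}}\sgn(\sigma)\,\bigl(\ell,\ \ell u_{\sigma(1)},\ \ell u_{\sigma(1)}u_{\sigma(2)},\ \dots,\ \ell u_{\sigma(1)}\cdots u_{\sigma(n-1)}\bigr).
\]
Then
\begin{equation}\label{eq:real}
\Phi_{\Nm^k}(\zz_\ell;\rho_1,\dots,\rho_r)=Z^*_{\{1,\dots,r\}}+\pi i\,Z^*_{\{2,\dots,r\}} .
\end{equation}
For $r=1$, the right-hand side is $Z'_{\{1\}}(0)+\pi i\,\zeta_+(-k)$.
\end{thm}

Take $r=1$ and $k=0$ and exponentiate. The result expresses the Stark class invariant $\exp Z'_{\{1\}}(0)$, times the root of unity $\ee{\zeta_+(0)/2}$, as a limit of ratios of multiple $q$-Pochhammer symbols.

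For arbitrary fields, fix $r\ge1$ and $K_1,\dots,K_r\in\{\R,\CC\}$. Let $b$ be the number of $j$ with $K_j=\CC$, put $m=n-b$, and assume $r\le m$. Let $\PP_j\cong\PP^{n-1}(K_j)$ be the space of nonzero linear maps $\omega_j:\R^n\to K_j$ modulo $K_j^\times$. A point of the manifold $X$ is a tuple $\omega\in\prod_j\PP_j$ for which $\R^n\to\prod_jK_j$ is onto, together with an orientation of the kernel $W_\omega$. (An orientation of the zero space is a sign.) Let $\cH$ be the sheaf of real-valued real-analytic functions on $X$ that are pluriharmonic in each complex variable $\omega_j$ separately. Let $\cP$ be the space of real homogeneous polynomials of degree $nk$ on $\R^n$.

Say that $F$ has \textit{type} $(K_1,\dots,K_r)$ if its completion at $\rho_j$ is $K_j$ for $j\le r$ and is $\R$ for $j>r$. Then $\rho=(\rho_1,\dots,\rho_r)$, with kernel oriented by the coordinates $\rho_{r+1},\dots,\rho_m$, is a point of $X$ fixed by $U$. Evaluation at $\rho$ and $\Nm^k$ maps an equivariant class $\Psi\in H_\Gamma^{m-1}(X,\cH\otimes\cP^\vee)$ to $H^{m-1}(U,\R)$. The \textit{stable value} $\Psi[\rho]\in\R$ is the pairing of this image with the fundamental class $[U]$, oriented by $\det(\one,\Log u_1,\dots,\Log u_{m-1})>0$.

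\begin{thm}\label{thm:general}
There is a class $\Psi\in H_\Gamma^{m-1}(X,\cH\otimes\cP^\vee)$, depending only on $\x$, $k$, and $(K_1,\dots,K_r)$, with the following property. For every number field $F\cong\Q^n$ of type $(K_1,\dots,K_r)$ and every $U$ as in Section~\ref{sec:zeta},
\begin{equation}\label{eq:general}
\Psi[\rho]=Z^*_{\{1,\dots,r\}} .
\end{equation}
The same stable values are taken by an ordinary group $(m-1)$-cocycle of $\Gamma$ with values in the real-analytic functions $X\to\cP^\vee$.
\end{thm}

The class is constructed in Definition~\ref{defn:Psi}. For $n=2$ and $K_1=\CC$, it is an invariant harmonic function on $\PP^1(\CC)\setminus\PP^1(\R)$, as in Kronecker's formula. Neither theorem has an auxiliary smoothing ideal in its statement.

For real quadratic fields, Theorem~\ref{thm:real} sharpens \eqref{eq:kopp} and extends it to the negative integers.

\begin{cor}\label{cor:quad}
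Let $\beta>\beta'$ be conjugate real quadratic numbers. Identify $\Q^2$ with $F=\Q(\beta)$ by $\lambda\mapsto\lambda_2\beta-\lambda_1$, and let $\rho_1$ be the inclusion. Suppose that $A\in\Gamma$ satisfies $A\binom\beta1=u\binom\beta1$ with $u>1$, and let $U=\langle u\rangle$.
\begin{enumerate}
\item For $k=0$, we have $\shin^\x_A(\beta)=\exp\bigl(Z'_{\{1\}}(0)+\pi i\,\zeta_+(0)\bigr)$.
\item Let $k\ge0$ and $x_2\notin\Z$. Write $\bigl((T+\beta-\tau)(T+\beta'-\tau)\bigr)^k=\sum_ap_a(\tau)T^a$, and set
\[
E_k(\tau)=-\sum_{\substack{\nu\in x_2+\Z\\ \nu>0}}\ \sum_{a=0}^{2k}\frac{a!\,p_a(\tau)\,\nu^{2k-a}}{(2\pi i)^a}\Li_{a+1}(\ee{\nu\tau-x_1})\qquad(\tau\in\HH).
\]
Then $\displaystyle\lim_{\tau\to\beta}\bigl(E_k(A\cdot\tau)-E_k(\tau)\bigr)=Z'_{\{1\}}(0)+\pi i\,\zeta_+(-k)$.
\end{enumerate}
\end{cor}

In particular, the sign that is lost by squaring in \eqref{eq:kopp} is determined by $\zeta_+(0)$ modulo $2$. We deduce \eqref{eq:kopp} from part (1) in Remark~\ref{rmk:kopp}.

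\subsection{Prior work}

The closest earlier result is \eqref{eq:kopp}, which builds on Shintani's limit formula \cite{shintani77}. The notion of stable value is Kopp's, and for reduced pairs he expresses the sign through a continued fraction \cite[Sec.~7.3]{kopp}. Radchenko and Wheeler \cite{rw} have since proved that the real quadratic stable values at $k=0$ are algebraic. For complex cubic fields, a smoothed limit formula is due to Bergeron, Charollois, and Garc\'ia \cite{bcg}, and Gray \cite{gray} has interpreted their elliptic gamma values cohomologically. Morain \cite{morain1,morain3} studies multiple elliptic gamma functions and Bernoulli cocycles indexed, as ours are, by rational linear forms. He uses them to construct conjectural units over fields with one complex place.

For totally real fields, Yamamoto \cite{yamamoto} expressed the first derivative at $s=0$ through multiple sine functions, place by place, using a cone decomposition. The real part of the case $r=1$, $k=0$ of Theorem~\ref{thm:real} is a cocycle form of his result. The cocycles of Sczech \cite{sczech}, Solomon \cite{solomon}, Hill \cite{hill}, and Charollois, Dasgupta, and Greenberg \cite{cdg} give the rational values $\zeta_+(-k)$. Vlasenko and Zagier \cite{vz} treat real quadratic fields at integers $s\ge2$. Bekki \cite{bekki} treats all fields at integers $s\ge2$, using equivariant classes of degree $n-1$. Real-analytic $1$-cocycles on $\PP^1(\R)$ attached to Maass forms are studied in \cite{blz}.

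Several of our tools are borrowed. Integrating a Shintani generating function over all of $\R^n$ is an idea of Hirose and Sato \cite{hs}, and Hirose \cite{hirose} applied it to Hecke $L$-functions. The residue calculation in Proposition~\ref{prop:residue} follows Narukawa \cite{narukawa}. Lemma~\ref{lem:degree} is the generic case of the signed fundamental domain theorem of Diaz y Diaz and Friedman \cite{df}. The smoothing used inside the proof of Theorem~\ref{thm:real} goes back to Cassou-Nogu\`es \cite{cn}. In Section~\ref{sec:class} we attach to each split place an extension class defined by the logarithm, following Spie\ss\ \cite{spiess} and Dasgupta and Spie\ss\ \cite{ds}. The last step there is Hecke's unfolding of an integral over the unit torus.

\subsection{Limitations and future work}

We prove no new case of Stark's conjecture. The algebraicity of the exponentiated rank one stable values in degree $n\ge3$ is the main question that we leave open. The class $\Psi$ is real-valued, so it gives no information about arguments of units at complex places. It is defined by a resolution, and we have no closed formula for it. For totally real fields, $\Psi$ and $\re\Phi$ have the same stable values, but we do not compare them as cohomology classes.

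\subsection{Structure of this paper}

Section~\ref{sec:prelim} treats the functions \eqref{eq:g}, and Section~\ref{sec:modular} establishes the properties of $\Phi$. Section~\ref{sec:real} proves Theorem~\ref{thm:real}. Section~\ref{sec:class} constructs $\Psi$ and does not depend on Sections~\ref{sec:prelim}--\ref{sec:real}. Section~\ref{sec:end} proves Theorem~\ref{thm:general} and Corollary~\ref{cor:quad} and gives an example.

\subsection{List of notation}

\begin{itemize}
\item Vectors are columns and linear forms are rows, so $\ell\gamma$ is the form $\lambda\mapsto\ell(\gamma\lambda)$. Elements of $F$ act by multiplication.
\item $\Nm$ is the norm from $F$ to $\Q$, with its sign. It is a polynomial of degree $n$ on $\Q^n$.
\item A real linear form is \textit{generic} if it has no zero on $\Q^n\setminus\{0\}$.
\item $\HH$ is the upper half plane, and $\Li_a(z)=\sum_{j\ge1}z^j/j^a$.
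\end{itemize}

\section{Preliminaries on generating functions of cones}\label{sec:prelim}

In this section, we prove the cocycle relation for \eqref{eq:g} one lattice point at a time. The same expansion will be used later to sum over the units.

\subsection{Weights}

\begin{defn}
A \textit{weight} is a function on $\Lambda$ that is a finite sum of functions $P(\lambda)\chi(\lambda-\x)$, where $P$ is a complex polynomial and $\chi$ is a character of $\Z^n$ of finite order. For a weight $w$, define $g_w$ and $\Phi_w$ by \eqref{eq:g} and \eqref{eq:Phi} with $w$ in place of $P$.
\end{defn}

\begin{lem}\label{lem:closed}
Let $\bl\in Q^n$ be linearly independent, and put $\xi_j=y(v_j)$. If $w(\lambda)=P(\lambda)\chi(\lambda-\x)$, then
\begin{equation}\label{eq:closed}
g_w(\bl;y)=\sgn\det(\bl)\,P(-\partial_y)\sum_\mu\chi(\mu-\x)\prod_{j=1}^n\frac{e^{-a_j\xi_j}}{1-\chi(v_j)e^{-\xi_j}},
\end{equation}
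where $\mu=\sum a_jv_j$ runs over the points of $\Lambda$ with all $a_j\in(0,1)$. The function $g_w(\bl;y)$ is unchanged when any $\ell_j$ is replaced by $-\ell_j$.
\end{lem}

\begin{proof}
If $\mu=\sum a_jv_j\in\Lambda$ had $a_j\in\Z$, then $\mu-a_jv_j\in\Lambda$ would be a zero of $\ell_j$. So no $a_j$ is an integer, and summing geometric series gives \eqref{eq:closed}. Negating $\ell_j$ replaces $v_j,\mu,a_j$ by $-v_j,\mu-v_j,1-a_j$. It also changes the sign of the determinant. The last claim therefore follows from
\[
\frac{\chi(v_j)^{-1}e^{(1-a_j)\xi_j}}{1-\chi(v_j)^{-1}e^{\xi_j}}=-\frac{e^{-a_j\xi_j}}{1-\chi(v_j)e^{-\xi_j}} .\qedhere
\]
\end{proof}

Since $0<a_j<1$, each factor in \eqref{eq:closed} decays in both real directions. Hence there is $c>0$ such that
\begin{equation}\label{eq:decay}
g_w(\bl;y)\ll\exp\Bigl(-c\sum_j|\re\xi_j|\Bigr)
\end{equation}
as long as every $\xi_j$ stays a fixed distance from the poles of its factor. The same holds for each derivative of $g_w$.

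\subsection{The cocycle relation}

For an $n$-tuple $\bl$ of rational forms and a generic form $y$, let $\cc(\bl;y)$ be $\sgn\det(\bl)$ if $y$ is a positive linear combination of the $\ell_i$, and $0$ otherwise. For $\bl\in Q^n$ and $\lambda\in\Lambda$, put $\bl^\lambda=(\ell_1/\ell_1(\lambda),\dots,\ell_n/\ell_n(\lambda))$.

\begin{lem}\label{lem:kernel}
For $\bl\in Q^n$ and generic $y$,
\begin{equation}\label{eq:kernel}
g_w(\bl;y)=\sum_{\lambda\in\Lambda}w(\lambda)\,\cc(\bl^\lambda;y)\,e^{-y(\lambda)} .
\end{equation}
If $\bl$ is independent, the sum of the absolute values of the terms is at most
\[
Ce^{-c\sum_j|\xi_j|}\prod_j(1+|\xi_j|^{-1})^C,
\]
where $c,C>0$ depend only on $w$ and $\bl$.
\end{lem}

\begin{proof}
Both sides vanish if $\bl$ is dependent. Otherwise, neither side changes when some $\ell_j$ is negated, so we may assume that $y$ is a positive combination of the $\ell_j$. Then $\cc(\bl^\lambda;y)$ is $\sgn\det(\bl)$ if all $\ell_j(\lambda)>0$, and it is $0$ otherwise. Thus \eqref{eq:kernel} is the series \eqref{eq:g} in its region of convergence. The bound follows by writing $\lambda=\mu+\sum n_jv_j$ with $n_j\ge0$ and bounding $|w(\lambda)|$ by a multiple of a power of $\prod(1+n_j)$.
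\end{proof}

\begin{prop}\label{prop:gcocycle}
For $\ell_0,\dots,\ell_n\in Q$, $\bl\in Q^n$, and $\gamma\in\Gamma$,
\[
\sum_{j=0}^n(-1)^jg_w(\ell_0,\dots,\widehat{\ell_j},\dots,\ell_n;y)=0,\qquad g_{w\circ\gamma}(\bl\gamma;y\gamma)=g_w(\bl;y).
\]
\end{prop}

\begin{proof}
The second identity is a change of variable in \eqref{eq:g}. It suffices to prove the first for generic $y$, and by \eqref{eq:kernel} it suffices to prove it for $\cc(\bl^\lambda;y)$ with $\lambda$ fixed. The forms $\ell_i/\ell_i(\lambda)$ lie in the $(n-1)$-dimensional affine space of forms taking the value $1$ at $\lambda$. If $y(\lambda)<0$, every term vanishes. Otherwise, map the boundary of an $n$-simplex affinely to this space, sending the vertices to these forms. The alternating sum is the degree of this map at $y/y(\lambda)$. A map from a sphere to an affine space has degree zero.
\end{proof}

\section{Modular properties of multiple $q$-Pochhammer symbols}\label{sec:modular}

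We now show that $\Phi$ is a cocycle of analytic functions, and that in rank one it is a coboundary away from the real locus.

\subsection{The cocycle and its stable values}\label{sec:stable}

\begin{prop}\label{prop:cocycle}
For $\omega\in D_{\bl}$, the integral $\Phi_w(\bl;\omega)$ converges and is independent of sufficiently small $\varepsilon$. It is unchanged when any $\omega_j$ is multiplied by a positive number. Wherever all terms are defined,
\[
\sum_{j=0}^n(-1)^j\Phi_w(\ell_0,\dots,\widehat{\ell_j},\dots,\ell_n;\omega)=0,\qquad \Phi_{w\circ\gamma}(\bl\gamma;\omega\gamma)=\Phi_w(\bl;\omega)\quad(\gamma\in\Gamma).
\]
\end{prop}

\begin{proof}
Assume that $\bl$ is independent. On the contour, $\im\xi_j=-\varepsilon\omega_1(v_j)$ is a small nonzero constant, so $\xi_j$ stays away from the poles. Since the $\omega_i$ are independent, $\sum_j|\re\xi_j|\gg|\re t|$. By \eqref{eq:decay}, $g_w$ is a Schwartz function on the contour. This gives convergence, and Cauchy's theorem gives independence of $\varepsilon$. Rescaling $t_j$ gives the invariance in $\omega_j$. The two identities follow from Proposition~\ref{prop:gcocycle}.
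\end{proof}

Let $F$ be totally real and $\rho=(\rho_1,\dots,\rho_r)$. The form $\rho_1$ is generic, so $\rho$ lies in every $D_{\bl}$. For $u\in U$ we have $\rho_ju=\rho_j(u)\rho_j$ with $\rho_j(u)>0$. Hence $\bl\mapsto\Phi_{\Nm^k}(\bl;\rho)$ is a $U$-invariant cocycle on $Q^n$.

The group $U$ acts freely on $Q$, so $\Z[Q^{\bullet+1}]$ is a free resolution of $\Z$. In its coinvariants, $\zz_\ell$ is the standard cycle representing the generator $u_1\wedge\dots\wedge u_{n-1}$ of $H_{n-1}(U,\Z)$. Consequently,
\begin{equation}\label{eq:indep}
\text{the value of a $U$-invariant cocycle on $\zz_\ell$ does not depend on $\ell\in Q$.}
\end{equation}
The left-hand side of \eqref{eq:real} is thus a cohomological invariant, which we call the \textit{stable value} of $\Phi$ at $\rho$.

\subsection{Analytic continuation}

Let $\bl$ be independent. For $y=\sum t_i\omega_i$, regard $t_1,\dots,t_r,\xi_1,\dots,\xi_n$ as $n+r$ linear forms $f_\omega(t)$. We say that $\omega$ is in \textit{general position} for $\bl$ if any $r$ of them are independent. When $r=1$, this holds on all of $D_{\bl}$.

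\begin{prop}\label{prop:holo}
The function $\Phi_P(\bl;\omega)$ extends holomorphically to a complex neighborhood of each $\omega^0\in D_{\bl}$ in general position. If $r=1$, then \eqref{eq:Phi} is holomorphic on the set of complex forms $\omega$ with $\re\omega(v_j)\ne0$ for all $j$.
\end{prop}

\begin{proof}
The second claim follows from \eqref{eq:decay}, because the nonzero poles $t\in2\pi i\Z/\omega(v_j)$ are not real.

For the first claim, write each principal value as the average of two integrals along $\R\pm i\varepsilon'$, with $\varepsilon'$ much smaller than $\varepsilon$. It then suffices to treat an integral over $\R^r-i\boldsymbol\varepsilon$, where every $f_{\omega^0}(\boldsymbol\varepsilon)$ is small and nonzero.

At a point of the unit sphere of $\R^r$, fewer than $r$ of the forms $f_{\omega^0}$ vanish. So there are a finite smooth partition of unity $(\theta_a)$ on the sphere and sets $S_a$ of $r$ forms such that the forms outside $S_a$ have no zero on the support of $\theta_a$. For complex $\omega$ near $\omega^0$, define the matrix $B_a(\omega)$ by $f_\omega(B_a(\omega)t)=f_{\omega^0}(t)$ for $f\in S_a$. It is holomorphic in $\omega$ and is the identity at $\omega^0$. Put
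\[
T_\omega(t)=\sum_a\theta_a(t/|t|)B_a(\omega)t .
\]
For each of the $n+r$ forms, uniformly in $t\in\R^r$ as $\omega\to\omega^0$,
\[
f_\omega(T_\omega(t)-i\boldsymbol\varepsilon)=(1+o(1))f_{\omega^0}(t)-if_{\omega^0}(\boldsymbol\varepsilon)+o(1).
\]
These values stay a fixed distance from $2\pi i\Z$. The Jacobian of $T_\omega$ is bounded and holomorphic in $\omega$. By \eqref{eq:decay}, the integral over $T_\omega(\R^r)-i\boldsymbol\varepsilon$ converges uniformly, so it is holomorphic in $\omega$. For real $\omega$, the map $T_\omega$ is a small Lipschitz perturbation of the identity of $\R^r$, and we recover the original integral.
\end{proof}

\begin{rmk}
The stable value can always be computed at points of holomorphy. Triangulate the torus $(U\otimes\R)/U$ so that each simplex has distinct vertices, and label the vertices of the universal cover equivariantly by elements of $Q$. This gives a cycle homologous to $\zz_\ell$. General position of $\rho$ for each simplex is a nonempty Zariski open condition on the labels, and $Q$ is dense.
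\end{rmk}

\subsection{The rank one cocycle as a coboundary}

\begin{defn}\label{defn:E}
Let $\ell_1,\dots,\ell_{n-1}\in Q$ be independent, and let $\omega$ be a complex linear form. Suppose that their common kernel has a primitive generator $v\in\Z^n$ with $\re\omega(v)>0$. Put $z=\omega/\omega(v)$ and write $\im z=\sum c_i\ell_i$. If all $c_i\ne0$, define
\[
\cE_P(\ell_1,\dots,\ell_{n-1};\omega)=\delta\sum_{\substack{\lambda\in\Lambda/\Z v\\ c_i\ell_i(\lambda)>0\ \forall i}}\ \sum_{a\ge0}\frac{(\partial_v^aP)(\lambda-z(\lambda)v)}{(2\pi i)^a}\Li_{a+1}(\ee{z(\lambda)}),
\]
where $\delta=\sgn\det(\re\omega,c_1\ell_1,\dots,c_{n-1}\ell_{n-1})$.
\end{defn}

The series converges exponentially. For $P=1$ we have $\exp\cE_1=\prod_\lambda(1-\ee{z(\lambda)})^{-\delta}$. Up to the exponent $-\delta$, this is a finite product of multiple $q$-Pochhammer symbols $\prod_{j_1,\dots,j_{n-1}\ge0}(1-w_0q_1^{j_1}\cdots q_{n-1}^{j_{n-1}})$.

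\begin{prop}\label{prop:residue}
Let $\bl\in Q^n$ be independent. Suppose that $\re\omega(v_j)\ne0$ for all $j$ and that $\omega(v_i)/\omega(v_j)\notin\R$ for $i\ne j$. Then
\[
\Phi_P(\bl;\omega)=\sum_{j=1}^n(-1)^{j-1}\cE_P(\ell_1,\dots,\widehat{\ell_j},\dots,\ell_n;\omega).
\]
\end{prop}

\begin{proof}
The poles of $g_P(\bl;t\omega)$ form $n$ arithmetic progressions that meet only at $0$. There are therefore arbitrarily large circles at a fixed distance from all of them. The hypothesis gives $\sum_j|\re(t\omega(v_j))|\gg|t|$ for $t\in\CC$. By \eqref{eq:decay}, $\Phi_P$ is $-2\pi i$ times the sum of the residues in the open lower half plane.

Fix $j$, and let $v,z,c_i$ be attached to $(\ell_i)_{i\ne j}$. By Lemma~\ref{lem:closed}, we may change signs so that $\ell_j(v)>0$ and all $c_i>0$. Then $\sgn\det(\bl)=(-1)^{j-1}\delta$. In the variable $T=t\omega(v)$, the relevant poles of the $j$-th factor are $T_\nu=-2\pi i\nu$ for integers $\nu\ge1$.

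Put $P_a(\lambda)=(\partial_v^aP)(\lambda-z(\lambda)v)/a!$. This function is invariant under translation by $v$, and $P=\sum_aP_az^a$. Summing \eqref{eq:g} along $v$ gives
\[
g_P(\bl;Tz)=(-1)^{j-1}\delta\sum_a(-\partial_T)^a\frac{H_a(T)}{1-e^{-T}},\qquad H_a(T)=\sum_\lambda P_a(\lambda)e^{-Tz(\lambda)} .
\]
Here $\lambda$ runs over the points of the cone with $\ell_j(\lambda)<\ell_j(v)$, and these represent the classes in Definition~\ref{defn:E}. The series $H_a$ converges near $T_\nu$, because $\re(T_\nu z(v_i))>0$ for $i\ne j$. Integrating by parts, we find that $-2\pi i$ times the residue of $g_P\,dT/T$ at $T_\nu$ is
\[
(-1)^{j-1}\delta\sum_a\frac{a!}{(2\pi i)^a\nu^{a+1}}\sum_\lambda P_a(\lambda)\ee{\nu z(\lambda)} .
\]
Summing over $\nu$ and $j$ proves the proposition.
\end{proof}

\section{Partial zeta functions of totally real fields}\label{sec:real}

Throughout this section, $F$ is totally real and \eqref{eq:orient} holds. Write linear forms as $y=\sum y_j\rho_j$. For $\eta\in\{\pm1\}^n$, put $\sgn\eta=\eta_1\cdots\eta_n$ and
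\[
O_\eta=\{y:\eta_jy_j>0\text{ for all }j\},\qquad \Lambda_\eta=\{\lambda\in\Lambda:\eta_j\rho_j(\lambda)>0\text{ for all }j\}.
\]
The group $U$ acts freely on each orthant $O_\eta$ and preserves Lebesgue measure.

\subsection{Summing over the units}

\begin{lem}\label{lem:degree}
Let $\ell\in Q\cap O_\eta$, and let $y$ be generic. Then $\sum_{u\in U}\cc(\zz_\ell u;y)$ equals $\sgn\eta$ if $y\in O_\eta$, and it equals $0$ otherwise.
\end{lem}

\begin{proof}
All the cones involved lie in $O_\eta$, which gives the second case. Triangulate $\R^{n-1}$ by the integer translates of the simplices with vertices $0,e_{\sigma(1)},e_{\sigma(1)}+e_{\sigma(2)},\dots$, where $(e_i)$ is the standard basis. Such a simplex has orientation $\sgn\sigma$. Let $f:\R^{n-1}\to O_\eta$ be the map that is affine on simplices and sends $a\in\Z^{n-1}$ to $\ell u_1^{a_1}\cdots u_{n-1}^{a_{n-1}}$. The sum is the degree of the induced map of tori $\R^{n-1}/\Z^{n-1}\to O_\eta/\R_{>0}U$, where the target is oriented by placing the radial direction first.

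Since $O_\eta$ is convex, $f$ is equivariantly homotopic to the map $a\mapsto\ell u_1^{a_1}\cdots u_{n-1}^{a_{n-1}}$ with real exponents. This map induces a diffeomorphism of tori, and its orientation is $\sgn\eta$ by \eqref{eq:orient}.
\end{proof}

The next proposition takes the place of a Shintani decomposition. It shows that the single cycle $\zz_\ell$ sees all $2^n$ orthants.

\begin{prop}\label{prop:unitsum}
Let $w$ be a $U$-invariant weight, let $\ell\in Q$, and put $G(y)=g_w(\zz_\ell;y)$. For every $\eta$ and almost every $y\in O_\eta$,
\[
\sum_{u\in U}G(yu)=\sgn\eta\sum_{\lambda\in\Lambda_\eta}w(\lambda)e^{-y(\lambda)} .
\]
\end{prop}

\begin{proof}
We first check convergence. Put $\|u\|=\max_j\rho_j(u)$. The number of $u\in U$ with $\|u\|\le B$ is $O((1+\log B)^{n-1})$. Fix $v\in F^\times$. In a bounded set, the $y$ with $|y(uv)|<\|u\|^{-1}$ have measure $O(\|u\|^{-2})$. By the Borel--Cantelli lemma, almost every $y\in O_\eta$ is generic and satisfies $|y(uv)|\gg_{y,v}\|u\|^{-1}$ for all $v\in F^\times$ and $u\in U$. Fix such a $y$. For any basis $(v_j)$ of $F$, we also have $\sum_j|y(uv_j)|\gg\|u\|$.

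Apply Lemma~\ref{lem:kernel} at the points $yu^{-1}$ and replace $\lambda$ by $u\lambda$. For every $\bl\in Q^n$, we obtain
\begin{equation}\label{eq:double}
\sum_{u\in U}g_w(\bl;yu^{-1})=\sum_{\lambda\in\Lambda}w(\lambda)e^{-y(\lambda)}C_\lambda(\bl),\qquad C_\lambda(\bl)=\sum_{u\in U}\cc((\bl u)^\lambda;y).
\end{equation}
The estimates above show that the double sum converges absolutely. Taking $w=1$, we see that each $C_\lambda(\bl)$ is a finite sum.

Now fix $\lambda$, say $\lambda\in\Lambda_{\eta'}$. By the proof of Proposition~\ref{prop:gcocycle}, $C_\lambda$ is a $U$-invariant cocycle. By \eqref{eq:indep}, we may compute $C_\lambda(\zz_\ell)$ after replacing $\ell$ by any $\ell'\in Q$, and we choose $\ell'\in O_{\eta'}$. Then $\ell'u(\lambda)>0$ for all $u\in U$, so the normalization by $\lambda$ does not change any cone. Lemma~\ref{lem:degree} shows that $C_\lambda(\zz_\ell)$ is $\sgn\eta$ if $\eta'=\eta$ and is $0$ otherwise. Substituting in \eqref{eq:double} finishes the proof.
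\end{proof}

\subsection{Proof of Theorem~\ref{thm:real}}

We first remove the real poles of the generating function by smoothing, and we undo the smoothing at the end.

Choose a positive integer $M$ such that $M\mathcal O_F\cdot\Z^n$ and $M\mathcal O_F\cdot\x$ lie in $\Z^n$. The principal narrow ray class modulo $M$ contains infinitely many primes of degree one. So there are totally positive $\alpha\in1+M\mathcal O_F$ whose norm $p$ is an arbitrarily large prime. For such an $\alpha$, we have $\alpha\Lambda\subseteq\Lambda$, and $\alpha\Z^n$ has index $p$ in $\Z^n$. The absolute norms of nonzero elements of $\Z^n$ are bounded below. Hence we may take $p$ so large that no edge of a tuple in $\zz_\ell$ lies in $\alpha\Z^n$.

Let $1_{\alpha\Lambda}$ be the indicator function of $\alpha\Lambda$, and define the $U$-invariant weight
\[
w(\lambda)=\Nm(\lambda)^k\bigl(1-p\,1_{\alpha\Lambda}(\lambda)\bigr)=-\Nm(\lambda)^k\sum_{\chi\ne1}\chi(\lambda-\alpha\x),
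\]
where $\chi$ runs over the nontrivial characters of $\Z^n/\alpha\Z^n$. Every such $\chi$ is nontrivial on every edge. By \eqref{eq:closed} and \eqref{eq:decay}, $G(y)=g_w(\zz_\ell;y)$ is holomorphic and exponentially decreasing in a tube around the real forms.

Let $\re(s)>k+1$. Fold the integral below onto $O_\eta/U$, apply Proposition~\ref{prop:unitsum}, and unfold the sum over $\Lambda_\eta$. This gives
\[
\int_{O_\eta}G(y)\,|y_1\cdots y_n|^{s-1}dy=\sgn\eta\ \Gamma(s)^n\sum_{\lambda\in\Lambda_\eta/U}w(\lambda)|\Nm(\lambda)|^{-s},
\]
where $\Gamma(s)$ is Euler's function and $dy=dy_1\cdots dy_n$. Multiply by $2^{|I|-n}\prod_{j\in I}\eta_j$ and sum over $\eta$. Since $\alpha$ is totally positive, the result is
\begin{equation}\label{eq:mellin}
(1-p^{1+k-s})\,\Gamma(s)^nZ_I(s)=\int_{\R^n}G(y)\prod_{j\in I}\sgn(y_j)|y_j|^{s-1}\prod_{j\notin I}\frac{|y_j|^{s-1}}2\,dy .
\end{equation}
The tempered distributions $\sgn(t)|t|^{s-1}$ and $\frac s2|t|^{s-1}$ on $\R$ are holomorphic for $\re(s)>-1$. At $s=0$ they equal $\pv(1/t)$ and the Dirac mass at $0$, respectively. Multiplying \eqref{eq:mellin} by $s^{n-|I|}$ and continuing to $s=0$, we get
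\[
(1-p^{1+k})Z_I^*=\pv\!\int_{\R^I}G\Bigl(\sum_{j\in I}t_j\rho_j\Bigr)\prod_{j\in I}\frac{dt_j}{t_j} .
\]
In \eqref{eq:Phi}, we may now move the $t_1$-contour up to the real line. It becomes a principal value plus $\pi i$ times the value at $t_1=0$. Therefore
\begin{equation}\label{eq:smoothed}
\Phi_w(\zz_\ell;\rho)=(1-p^{1+k})\bigl(Z^*_{\{1,\dots,r\}}+\pi iZ^*_{\{2,\dots,r\}}\bigr).
\end{equation}

On the other hand, $\ell\alpha\in Q$ because $\alpha\Lambda\subseteq\Lambda$. The substitution $\lambda\mapsto\alpha\lambda$ in \eqref{eq:g} gives
\[
G(y)=g_{\Nm^k}(\zz_\ell;y)-p^{1+k}g_{\Nm^k}(\zz_{\ell\alpha};y\alpha).
\]
Each $\rho_j\alpha$ is a positive multiple of $\rho_j$. By Proposition~\ref{prop:cocycle} and \eqref{eq:indep},
\[
\Phi_w(\zz_\ell;\rho)=(1-p^{1+k})\,\Phi_{\Nm^k}(\zz_\ell;\rho).
\]
Comparison with \eqref{eq:smoothed} proves \eqref{eq:real}.

Finally, expanding $\prod_j\frac12(1+\sgn\rho_j(\lambda))$ gives $\zeta_+(s-k)=\sum_I2^{-|I|}Z_I(s)$. All terms with $I\ne\emptyset$ vanish at $s=0$, so $Z^*_\emptyset=\zeta_+(-k)$. This proves the last assertion. \qed

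\section{An equivariant cohomology class in arbitrary signature}\label{sec:class}

We keep the notation of Theorem~\ref{thm:general}. No number field appears in this section. We build a complex of sheaves on $X$ whose cohomology begins in degree $m$, and then we sum its sections of degree zero over $\Lambda$.

\subsection{Extension classes}\label{sec:ext}

For a discrete group $G$ acting on a space $X$, we have $H^p_G(X,\mathcal F)=\Ext^p(\R,\mathcal F)$ in the category of $G$-equivariant sheaves of real vector spaces \cite[Ch.~V]{tohoku}. For a point this is group cohomology. Taking the stalk at a point fixed by a subgroup is an exact functor, and this gives the restriction map used to define $\Psi[\rho]$.

Let $\cK^\bullet$ be an equivariant complex in nonnegative degrees whose cohomology sheaves vanish below degree $m$. Let $\kappa$ be an invariant section of its $m$-th cohomology sheaf. Let $\mathcal Z$ be the sheaf of pairs $(\alpha,a)\in\cK^m\oplus\R$ with $d\alpha=0$ and $[\alpha]=a\kappa$. The exact sequence
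\[
0\to\cK^0\to\dots\to\cK^{m-1}\to\mathcal Z\to\R\to0
\]
defines a class $y(\kappa)\in H_G^m(X,\cK^0)$. A map of such complexes that takes $\kappa$ to $\kappa'$ induces a map of exact sequences, so it takes $y(\kappa)$ to $y(\kappa')$.

\begin{lem}\label{lem:model}
Let a lattice $\Delta\subset\R^m$ act by translation on the complex $\Omega_c^\bullet(\R^m)$ of compactly supported forms. Let $\kappa_0\in H_c^m(\R^m)$ have integral $1$, and let $[\Delta]\in H_m(\Delta,\Z)$ be the positively oriented generator. Suppose that the $\Delta$-translates of $f\in C_c^\infty(\R^m)$ sum to $1$. Then
\[
\langle y(\kappa_0),[\Delta]\rangle=\epsilon_m[f]\quad\text{in the coinvariants }C_c^\infty(\R^m)_\Delta,
\]
where the sign $\epsilon_m$ depends only on $m$.
\end{lem}

\begin{proof}
The class $[f]$ does not depend on $f$. Indeed, if $f'$ is another choice, then $f=\sum_{\delta\in\Delta}f\cdot\delta f'$ and $f'=\sum_{\delta\in\Delta}\delta^{-1}f\cdot f'$ are finite sums whose terms are translates of each other.

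After a linear change of variables with positive determinant, $\Delta=\Z^m$. The natural map $\Omega_c^\bullet(\R)^{\otimes m}\to\Omega_c^\bullet(\R^m)$ identifies $y(\kappa_0)$, up to a sign depending on $m$, with the image of the cross product of $m$ copies of the class for $m=1$. For $m=1$, let $\varphi(y)dy$ represent $\kappa_0$. The pairing is, up to sign, the compactly supported primitive of $(\varphi(y+1)-\varphi(y))dy$. This primitive is $\int_y^{y+1}\varphi$, and its integer translates sum to $1$.
\end{proof}

\subsection{A de Rham complex with logarithmic coefficients}

Let $\cH_j$ be the sheaf on $\PP_j$ of real-valued functions that are real-analytic if $K_j=\R$ and pluriharmonic if $K_j=\CC$. Near a given point of $\PP_j$, choose $v\in\R^n$ with $\omega_j(v)\ne0$ and put
\[
T_j(\omega_j,\lambda)=\log\left|\frac{\omega_j(\lambda)}{\omega_j(v)}\right| .
\]
Changing $v$ changes $T_j$ by a section of $\cH_j$. Hence the local sheaves $\cH_j\oplus\R T_j$ glue to a $\GL_n(\R)$-equivariant sheaf $\cL_j\supset\cH_j$. We use the same names for their inverse images on $X$. All tensor products are algebraic and over $\R$.

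For $I\subseteq\{1,\dots,r\}$ and $\omega\in X$, let $Y_{I,\omega}=\R^n\setminus\bigcup_{j\in I}\ker\omega_j$. Let $\Omega_I^\bullet$ be the subsheaf of the constant sheaf $\Omega_c^\bullet(\R^n)$ on $X$ whose stalk at $\omega$ is $\Omega_c^\bullet(Y_{I,\omega})$. This makes sense because a compact subset of $Y_{I,\omega}$ lies in $Y_{I,\omega'}$ for all $\omega'$ near $\omega$.

\begin{defn}
Let $\cK^\bullet$ be the subcomplex
\[
\sum_I\ \Omega_I^\bullet\otimes\bigotimes_{j\in I}\cL_j\otimes\bigotimes_{j\notin I}\cH_j\ \subseteq\ \Omega_c^\bullet(\R^n)\otimes\bigotimes_{j=1}^r\cL_j ,
\]
where the differential acts only on the first factor.
\end{defn}

This complex is $\GL_n(\R)$-equivariant. Put $T_I=\bigotimes_{j\in I}T_j$. Since $\Omega_I^\bullet\subseteq\Omega_J^\bullet$ for $J\subseteq I$, there is a local decomposition of complexes
\begin{equation}\label{eq:decomp}
\cK^\bullet=\bigoplus_I\ \Omega_I^\bullet\otimes T_I\otimes\bigotimes_{j\notin I}\cH_j .
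\end{equation}

Given $\omega\in X$, choose representatives $\omega_j$, a linear projection $\R^n\to W_\omega$, and functions $\varphi_j\in C_c^\infty(\R)$ of integral $1$. Let $\theta$ be the pullback to $\R^n$ of a compactly supported top form on $W_\omega$ of integral $1$. Put
\[
\Xi_\omega=\varphi_1(y_1)dy_1\wedge\dots\wedge\varphi_r(y_r)dy_r\wedge\theta,\qquad y_j=\log|\omega_j(\lambda)| .
\]
Since $\dim W_\omega=m-r$, this is a closed $m$-form. It has compact support in $Y_\omega:=Y_{\{1,\dots,r\},\omega}$.

\begin{prop}\label{prop:kappa}
The cohomology sheaves of $\cK^\bullet$ vanish below degree $m$. The classes $\kappa_\omega=[\Xi_\omega\otimes T_1\otimes\dots\otimes T_r]$ are independent of all choices. They form a $\GL_n(\R)$-invariant section $\kappa$ of the $m$-th cohomology sheaf.
\end{prop}

\begin{proof}
We have $Y_{I,\omega}\cong\prod_{j\in I}K_j^\times\times\prod_{j\notin I}K_j\times W_\omega$. Each of the first $r$ factors has $H_c^0=0$. The last has compactly supported cohomology only in degree $m-r$. The vanishing follows from \eqref{eq:decomp} and the K\"unneth formula.

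The K\"unneth formula also shows that $[\Xi_\omega]\in H_c^m(Y_\omega)$ does not depend on the $\varphi_j$ or on the top form. Rescaling $\omega_j$ only translates $\varphi_j$. Independence of the projection follows from homotopy invariance, because the projections form an affine space.

Next we use the following fact.
\begin{itemize}
\item[$(*)$] For any $f\in C_c^\infty(\R)$, the form $f(y_j)dy_j$ is the differential of $-\int_{y_j}^\infty f$, which is a smooth compactly supported function on all of $K_j$.
\end{itemize}
Thus $\Xi_\omega$ is exact in $\Omega_c^\bullet(Y_{I,\omega})$ for every proper subset $I$. Changing the $T_j$ by sections of $\cH_j$ alters $\Xi_\omega\otimes T_1\otimes\dots\otimes T_r$ only by terms in $\Xi_\omega\otimes T_I\otimes\bigotimes_{j\notin I}\cH_j$ with $I$ proper. These are exact, so $\kappa_\omega$ is well defined.

A point $\omega'$ near $\omega$ has the form $\omega\gamma$ with $\gamma\in\GL_n(\R)$ near the identity, and we may take $\Xi_{\omega'}=\gamma^*\Xi_\omega$. Along a short path from the identity to $\gamma$, the pullbacks of $\Xi_\omega$ are all supported in one compact subset of $Y_{\omega'}$. Hence $\Xi_\omega$ and $\Xi_{\omega'}$ have the same class in $H_c^m(Y_{\omega'})$. So one local section of $\cK^m$ represents $\kappa_{\omega'}$ for all $\omega'$ near $\omega$, and $\kappa$ is a section. It is invariant because it is independent of choices.
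\end{proof}

\subsection{Regularized lattice sums}

Multiplying out the tensor factors turns a local section of $\cK^0$ into a function $\phi(\omega,\lambda)$. By the support conditions in \eqref{eq:decomp}, this function is smooth and compactly supported in $\lambda\in\R^n$. For $P\in\cP$ and $t>0$, put
\[
\Theta(t)=\sum_{\lambda\in\Lambda}P(\lambda)\phi(\omega,t\lambda),\qquad \Theta_0(t)=\int_{\R^n}P(\lambda)\phi(\omega,t\lambda)\,d\lambda .
\]
The function $\Theta_0$ is a multiple of $t^{-n(k+1)}$. Since $0\notin\Lambda$, the function $\Theta$ vanishes for large $t$. By Poisson summation, $\Theta-\Theta_0=O(t^B)$ as $t\to0$, for every $B$. We may therefore define
\begin{equation}\label{eq:reg}
\Reg(\phi)(\omega,P)=\int_0^\infty\bigl(\Theta(t)-\Theta_0(t)\bigr)\frac{dt}t .
\end{equation}
Splitting the integral at $t=1$ shows that this is the value at $s=0$ of the meromorphic continuation of $\int_0^\infty\Theta(t)t^{ns}\,dt/t$ from $\re(s)>k+1$.

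Let $\gamma_0$ be the scalar matrix $\exp(1)$, and let $\widetilde\Gamma=\langle\gamma_0\rangle\times\Gamma\subset\GL_n(\R)$. The element $\gamma_0$ acts trivially on $X$, and we let it act trivially on $\cH\otimes\cP^\vee$.

\begin{lem}\label{lem:reg}
Formula \eqref{eq:reg} defines a $\widetilde\Gamma$-equivariant map $\Reg:\cK^0\to\cH\otimes\cP^\vee$.
\end{lem}

\begin{proof}
Equivariance under $\Gamma$ holds because $\Gamma$ preserves $\Lambda$ and $d\lambda$. Invariance under $\gamma_0$ follows by rescaling $t$. Locally, $\phi(\omega,\lambda)$ extends holomorphically in $\omega$ to a neighborhood in a complexification of $X$. There it has fixed compact support in $\lambda$, with uniform bounds on each $\lambda$-derivative. The estimates above are uniform on this neighborhood, so $\Reg(\phi)$ is real-analytic and $\Reg$ commutes with differentiation in $\omega$. For fixed $\lambda$, the function $\phi$ is pluriharmonic in each complex $\omega_j$. Hence so is $\Reg(\phi)$.
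\end{proof}

Since $\gamma_0$ acts trivially, the K\"unneth formula gives a slant product
\[
H^m_{\widetilde\Gamma}(X,\cH\otimes\cP^\vee)\to H^{m-1}_\Gamma(X,\cH\otimes\cP^\vee),\qquad c\mapsto c/\gamma_0 .
\]
It commutes with restriction to subgroups and stalks. We normalize it so that $\langle c/\gamma_0,z\rangle=\langle c,[\gamma_0]\times z\rangle$ in group cohomology.

\begin{defn}\label{defn:Psi}
Set $\Psi=(-1)^r2^b\epsilon_m\cdot\bigl(\Reg_*y(\kappa)\bigr)/\gamma_0\in H_\Gamma^{m-1}(X,\cH\otimes\cP^\vee)$.
\end{defn}

\section{Completion of the proofs and concluding remarks}\label{sec:end}

\subsection{Proof of Theorem~\ref{thm:general}}

Let $F$ have type $(K_1,\dots,K_r)$. The map $\Log$ identifies $\langle\gamma_0\rangle\times U$ with the lattice $\Delta=\Z\one\oplus\Log U$, and it takes $[\gamma_0]\times[U]$ to $[\Delta]$.

Take the stalk of $\cK^\bullet$ at $\rho$ and evaluate the coefficient functions at $\rho$. This gives a $\Delta$-equivariant map to the complex
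\[
C^\bullet=\bigoplus_I\Omega_c^\bullet(Y_{I,\rho})\,T_I .
\]
Here the $T_j$ are formal variables with $dT_j=0$, and they transform under $\Delta$ like the functions $y_j=\log|\rho_j(\lambda)|$. The complex $C^\bullet$ also has no cohomology below degree $m$. The functional $\Reg(\cdot)(\rho,\Nm^k)$ factors through $C^0$, where it is computed by substituting $T_j=y_j$.

\textit{Step 1: Comparison with the complex of Lemma~\ref{lem:model}.}
For $f\in C_c^\infty(\R^m)$, let $\mathcal I_jf=\int_{y_j}^\infty f\,dy_j$. For $J\subseteq\{1,\dots,m\}$ and $j\le r$, define operators
\[
D_{j,J}=\begin{cases}T_j-y_j&\text{if }j\in J,\\ T_j-y_j-\mathcal I_j&\text{if }j\notin J.\end{cases}
\]
Put $\varsigma(\lambda)=\prod_{j>r}\frac12\sgn\rho_j(\lambda)$, and define
\[
\iota(f\,dy_J)=\varsigma(\lambda)\,(D_{1,J}\cdots D_{r,J}f)\,dy_J,\qquad y=\Log\lambda .
\]
Expand the product. A term containing $\mathcal I_j$ involves neither $T_j$ nor $dy_j$, and it is independent of $y_j$ near $\ker\rho_j$. Every other term vanishes near $\ker\rho_j$. So $\iota$ maps $\Omega_c^\bullet(\R^m)$ into $C^\bullet$.

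The map $\iota$ is $\Delta$-equivariant, because $\varsigma$ and $T_j-y_j$ are invariant and $\mathcal I_j$ commutes with translations. It is a chain map, because
\[
\partial_j\bigl((T_j-y_j)f-\mathcal I_jf\bigr)=(T_j-y_j)\partial_jf .
\]
Choose $\varphi\in C_c^\infty(\R)$ of integral $1$, and put $f_0(y)=\prod_{j=1}^m\varphi(y_j)$. The coefficient of $T_1\cdots T_r$ in $\iota(f_0\,dy_1\wedge\dots\wedge dy_m)$ is a form $\Xi_\rho$. The other coefficients are exact by $(*)$. Thus $\iota$ takes $\kappa_0$ to the image of $\kappa_\rho$.

Let $D_0$ be a fundamental parallelepiped for $\Log U$ in its span, and let $D=D_0+[0,1)\one$. The $\Delta$-translates of $f(y)=\int_Df_0(y+a)\,da$ sum to $1$. Naturality of extension classes and Lemma~\ref{lem:model} now give
\[
\Psi[\rho]=(-1)^r2^b\Reg(\iota f)(\rho,\Nm^k).
\]
After the substitution $T_j=y_j$, the operator $D_{j,\emptyset}$ becomes $-\mathcal I_j$. With $f_1=\mathcal I_1\cdots\mathcal I_rf_0$, we conclude that $\Psi[\rho]$ is the value at $s=0$ of the continuation of
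\[
J(s)=2^b\int_0^\infty\int_D\sum_{\lambda\in\Lambda}\varsigma(\lambda)\Nm(\lambda)^kf_1(\Log\lambda+a+\one\log t)\,da\ t^{ns}\frac{dt}t .
\]

\textit{Step 2: Unfolding.}
Let $n_j\in\{1,2\}$ be the local degree at $\rho_j$, and write $\deg a=\sum n_ja_j$. Then $\deg\one=n$ and $\deg\Log\lambda=\log|\Nm(\lambda)|$, so $\deg$ vanishes on $D_0$. Write $a=a_0+\vartheta\one$ with $a_0\in D_0$, and put $a'=a+\one\log t$. For fixed $\vartheta$, the point $a'$ runs over $D_0+\R\one$, which is a fundamental domain for $\Log U$ in $\R^m$. Moreover, $t^{ns}=e^{s\deg a'}e^{-ns\vartheta}$. For $\re(s)>k+1$, unfolding the sum over $U$ gives
\[
J(s)=2^b\left(\int_0^1e^{-ns\vartheta}d\vartheta\right)Z_{\{1,\dots,r\}}(s)\int_{\R^m}f_1(y)e^{s\deg y}dy .
\]
Let $\widehat\varphi(s)=\int_\R\varphi(y)e^{sy}dy$, so that $\widehat\varphi(0)=1$. Integration by parts in $y_1,\dots,y_r$ yields
\[
\int_{\R^m}f_1(y)e^{s\deg y}dy=\prod_{j=1}^r\frac1{n_js}\prod_{j=1}^m\widehat\varphi(n_js)=\frac1{2^bs^r}\prod_{j=1}^m\widehat\varphi(n_js).
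\]
So $J(s)$ is $s^{-r}Z_{\{1,\dots,r\}}(s)$ times an entire function with value $1$ at $0$. This proves \eqref{eq:general}.

\textit{Step 3: A group cocycle.}
Let $\mathcal A\supseteq\cH$ be the sheaf of all real-analytic functions on $X$. By the theorems of Cartan \cite{cartan} and Grauert \cite{grauert}, the sheaf of real-analytic functions on a paracompact real-analytic manifold has no cohomology in positive degree. The spectral sequence of equivariant cohomology therefore gives
\[
H_\Gamma^{m-1}(X,\mathcal A\otimes\cP^\vee)=H^{m-1}(\Gamma,\mathcal A(X)\otimes\cP^\vee),
\]
compatibly with evaluation at fixed points. Any cocycle representing the image of $\Psi$ has the same stable values as $\Psi$. \qed

\subsection{Real quadratic fields}

\begin{proof}[Proof of Corollary~\ref{cor:quad}]
Put $\omega_\tau(\lambda)=\lambda_2\tau-\lambda_1$, so that $\rho_1=\omega_\beta$ and $\rho_2=\omega_{\beta'}$. For $R=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ and $j_R(\tau)=c\tau+d$, we have
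\begin{equation}\label{eq:j}
\omega_\tau R^{-1}=j_R(\tau)\,\omega_{R\cdot\tau} .
\end{equation}
Since $j_A(\beta)=u$, the matrix $A$ acts on $F$ as multiplication by $u^{-1}$. The basis $u^{-1}$ of $U$ satisfies \eqref{eq:orient}, because the two determinants are $\beta-\beta'$ and $2\log u$.

Suppose that $x_2\notin\Z$. Then $\ell(\lambda)=\lambda_2$ belongs to $Q$, and $\zz_\ell=(\ell,\ell A)$. For $\tau\in\HH$, apply Definition~\ref{defn:E} to $\ell$ and $\omega_\tau$. We have $v=(-1,0)^\top$, $z=\omega_\tau$, and $\delta=-1$. Also,
\[
\Nm(\lambda-z(\lambda)v+Tv)=\bigl(T+\lambda_2(\beta-\tau)\bigr)\bigl(T+\lambda_2(\beta'-\tau)\bigr).
\]
Therefore $\cE_{\Nm^k}(\ell;\omega_\tau)=E_k(\tau)$.

For $\tau\in\HH$ near $\beta$, the number $j_A(\tau)$ is not real and has positive real part. Since $\Nm\circ A=\Nm$, equation \eqref{eq:j} gives $\cE_{\Nm^k}(\ell A;\omega_\tau)=E_k(A\cdot\tau)$. The values of $\omega_\tau$ on the edges of $(\ell,\ell A)$ are $\pm1$ and $\pm j_A(\tau)$, so Proposition~\ref{prop:residue} applies. It gives
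\[
\Phi_{\Nm^k}(\ell,\ell A;\omega_\tau)=E_k(A\cdot\tau)-E_k(\tau).
\]
The left-hand side is holomorphic at $\tau=\beta$ by Proposition~\ref{prop:holo}. Part (2) now follows from Theorem~\ref{thm:real}.

If $0<x_2<1$, then $\exp E_0=\varpi_\x$, and part (1) follows. For the other cases we use \cite[Prop.~4.35 and Thm.~4.37]{kopp}. These results state that $\shin^\x_A(\beta)$ depends only on $\x$ modulo $\Z^2$, and that it is unchanged when $(\x,A,\beta)$ is replaced by $(R\x,RAR^{-1},R\cdot\beta)$ for $R\in\SL_2(\Z)$ with $j_R(\beta)>0$. The first statement covers all $x_2\notin\Z$.

If $x_2\in\Z$, take $R=\left(\begin{smallmatrix}0&-1\\1&d\end{smallmatrix}\right)$ with $d>-\beta'$. Then $R\cdot\beta>R\cdot\beta'$, and the second coordinate of $R\x$ is not an integer. By \eqref{eq:j}, this replacement divides the coset in $F$ by the totally positive number $\beta+d$. It changes neither $\zeta_+(0)$ nor the leading term $Z'_{\{1\}}(0)$.
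\end{proof}

\begin{rmk}\label{rmk:kopp}
To recover \eqref{eq:kopp}, note that replacing $\x$ by $-\x$ negates $Z_{\{1\}}$ and preserves $Z_\emptyset$ when $k=0$. Corollary~\ref{cor:quad} thus gives $\shin^\x_A(\beta)\shin^{-\x}_A(\beta)=\ee{\zeta_+(0)}$. By the Jacobi triple product formula, the same product equals $(\psi^2\chi_\x)(A)$; see \cite[Thm.~4.36]{kopp}. Hence the right-hand side of \eqref{eq:kopp} is $\exp(2Z'_{\{1\}}(0))$. The passage from ray classes to cosets in \cite[Sec.~6.3]{kopp} identifies $2Z'_{\{1\}}(0)$ with $hZ'_{\mm\infty_2}(0,\mathfrak A)$.
\end{rmk}

\subsection{Example}

Take $\beta=\sqrt3$ and $\x=(0,4/5)^\top$, as in \cite[Sec.~8.3]{kopp}. Then $\Lambda=\frac45\sqrt3+\Z[\sqrt3]$ and $U=\langle\epsilon^3\rangle$, where $\epsilon=2+\sqrt3$. The cosets $\Lambda,\epsilon\Lambda,\epsilon^2\Lambda$ are represented by the numbers $a_1+a_2\epsilon$ with
\[
(a_1,a_2)=\left(\tfrac25,\tfrac45\right),\ \left(\tfrac15,\tfrac35\right),\ \left(\tfrac25,\tfrac35\right).
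\]
Shintani's formula \cite{shintani76} for the cone spanned by $1$ and $\epsilon$ gives, in terms of Bernoulli polynomials,
\[
\zeta_+(0)=\sum_{(a_1,a_2)}\Bigl(B_1(a_1)B_1(a_2)+\frac{\Tr\epsilon}4\bigl(B_2(a_1)+B_2(a_2)\bigr)\Bigr)=-\frac7{100}-\frac7{25}=-\frac7{20} .
\]
By Corollary~\ref{cor:quad}, the stable value is $e^{-7\pi i/20}$ times a positive real number. This agrees with the phase that Kopp obtained by a separate sign computation and checked numerically.

\end{document}
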